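\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}

\title{Degrees of \'etale maps via sprays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Nollet, Taylor and Xavier proved that a local diffeomorphism $F:X\to\C^n$, with
$X$ simply connected, which is a $d$-sheeted cover away from a smooth connected
non-bifurcated hypersurface $D$ has $d=1$ or $d=\infty$. They asked whether
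connectedness or non-bifurcation can be dropped. We show that the first can and
the second cannot. For smooth connected $D$, every degree $d\ge3$ occurs in every
dimension $n\ge2$, with $F$ a surjective \'etale morphism of affine varieties.
If $d\ge 2n-1$, then $X$ can be taken $(n-1)$-connected. On the other hand, for
polynomial maps $\C^n\to\C^n$ with at most four sheets non-bifurcation is
unnecessary. This proves the Nollet--Xavier conjecture for such maps in all
dimensions.
\end{abstract}

\section{Introduction}

An \'etale polynomial map $F:\C^n\to\C^n$ is a finite covering over the
complement of a hypersurface $D$ \cite{J1}, and the number $d=\deg F$ of sheets
is $1$ exactly when $F$ is an automorphism \cite{BCW}. Alp\"oge's counterexample
to the Jacobian Conjecture, announced in July 2026, shows that $d=3$ occurs for
all $n\ge3$ (see \cite{gao}). It remains to understand which hypersurfaces allow
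$d>1$. Kulikov \cite{kulikov} had earlier studied \'etale morphisms $X\to\C^n$
from arbitrary simply connected varieties, and found one of degree three. In both
examples $D$ is singular.

Let $F:X\to\C^n$ be a local diffeomorphism from a connected manifold. We say that
$F$ has {\it degree $d$ away from} an algebraic hypersurface $D$ if
$X-F^{-1}(D)\to\C^n-D$ is a $d$-sheeted covering. The hypersurface is
{\it non-bifurcated} if its reduced equation $f:\C^n\to\C$ is a trivial fibration
over a neighborhood of $0$. The main theorem of Nollet, Taylor and Xavier
\cite[Thm.~1.1]{NTX} says that $d=1$ or $d=\infty$ when $X$ is simply connected
and $D$ is smooth, connected and non-bifurcated. Nollet and Xavier \cite{NX} also
proved birationality of \'etale morphisms under normal crossing and
transversality conditions on $D$ and the hyperplane at infinity.

Two questions are raised in \cite{NTX}: whether the theorem survives for
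reducible non-bifurcated $D$, and whether it survives for arbitrary smooth
connected $D$. The first has a positive answer, under a weaker hypothesis on $X$.

\begin{thm}\label{reducible}
Let $D\subset\C^n$ be a non-bifurcated hypersurface with any number of
components. If $F:X\to\C^n$ has degree $d$ away from $D$ and $H_1(X,\Q)=0$, then
$d=1$ or $d=\infty$.
\end{thm}

Our main result answers the second question negatively. It also shows that no
connectivity assumption on $X$ below the middle dimension can replace
non-bifurcation.

\begin{thm}\label{main}
Let $1\le r<n$ and $d\ge 2r+1$ be integers. There are a smooth connected
hypersurface $D\subset\C^n$, an $r$-connected smooth affine variety $X$, and a
surjective \'etale morphism $F:X\to\C^n$ of degree $d$ away from $D$.
\end{thm}

For $r=n-1$, the variety $X$ has the homotopy type of a bouquet of $n$-spheres.
Small degrees are obstructed, however, whether or not $D$ is bifurcated.

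\begin{thm}\label{small}
Let $D\subset\C^n$ be a smooth connected hypersurface, let $F:X\to\C^n$ have
degree $d$ away from $D$, and assume that $H_1(X,\Z)=0$.
\begin{enumerate}
\item[(a)] We have $d\ne2$.
\item[(b)] If $H_2(X,\Z)=0$, then $d\neq3$.
\item[(c)] If $F$ is a morphism of affine varieties and $\chi(X)=1$, then $d\ne4$.
\end{enumerate}
\end{thm}

The identity and the universal cover of $\C^n-D$ give $d=1$ and $d=\infty$. So the
list of degrees in the setting of \cite{NTX} is now complete.

\begin{cor}\label{list}
Fix $n>1$. As $D$ ranges over the smooth connected hypersurfaces in $\C^n$, the
degrees away from $D$ of local diffeomorphisms $X\to\C^n$ with $X$ simply
connected are exactly $1,3,4,5,\dots,\infty$.
\end{cor}

\begin{cor}\label{keller}
Let $F:\C^n\to\C^n$ be an \'etale polynomial map of degree $d\le4$ away from a
smooth connected hypersurface. Then $F$ is an automorphism.
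\end{cor}

\begin{rmks}
(a) The statement of Corollary \ref{keller} with no bound on $d$ is the
Nollet--Xavier conjecture. Jelonek \cite{J3} proved it for $n=2$, and showed that
a counterexample would be surjective and have $\chi(D)>0$. A preprint version of
\cite{J3} announced the full conjecture, but the argument proposed there would
apply equally to the maps of Theorem \ref{main}.

(b) We do not settle that conjecture for $d\ge5$. The construction behind Theorem
\ref{main} gives no control of $H_n(X)$, so it does not produce $X=\C^n$.
For $n=3$ see Remark \ref{further}(b).
\end{rmks}

We obtain the maps of Theorem \ref{main} by pulling back a fixed \'etale map.
A {\bf model of degree $d$} consists of a morphism $G:E\to B$ and a hypersurface
$S\subset B$ such that
\begin{enumerate}
\item $B$ is a connected quasi-projective variety covered by Zariski open sets,
called {\it charts}, of the form $\C^N-\Gamma$ with $\Gamma$ closed of
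codimension $\ge2$.
\item $S$ is smooth and connected.
\item $G$ is affine, \'etale and surjective. It is a $d$-sheeted covering over
$B-S$ and a finite covering over $S$.
\item $E$ is simply connected.
\end{enumerate}
We write $H_j(B,E)$ for the homology of the mapping cylinder of $G$ relative
to $E$.

\begin{thm}\label{model}
For each $d\ge3$ there is a model of degree $d$ with $H_j(B,E;\Z)=0$ whenever
$2j\le d+1$.
\end{thm}

\begin{thm}\label{pullback}
Let $1\le r<n$, and consider a model with $H_j(B,E;\Z)=0$ for $j\le r+1$. There is
a morphism $\phi:\C^n\to B$ transverse to $S$ such that $\phi^{-1}(S)$ is nonempty
and connected and $\C^n\times_BE$ is $r$-connected.
\end{thm}

These two results give Theorem \ref{main}. If $d\ge2r+1$, the model of Theorem
\ref{model} satisfies the hypothesis of Theorem \ref{pullback}. Take
$D=\phi^{-1}(S)$, which is smooth by transversality, and $X=\C^n\times_BE$. The
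projection $F:X\to\C^n$ inherits condition 3, so it has all the required
properties.

The idea behind Theorem \ref{pullback} is that the pullback of $E$ to the space of
based paths in $B$ is the homotopy fibre of $G$, which is highly connected. Long
compositions of Gromov's sprays \cite{gromov} are affine spaces, and we show that
they can stand in for the path space in any fixed range of degrees.

Theorems \ref{reducible} and \ref{small} are proved in \S\ref{monodromy}, Theorem
\ref{model} in \S\ref{stability}, and Theorem \ref{pullback} in \S\ref{sprays}.
Throughout we use Verdier's theorem that a dominant morphism of varieties is a
topological fibre bundle over a dense Zariski open set
\cite[Cor.~5.1]{verdier}.

\section{A Monodromy Argument}\label{monodromy}

This section contains the restrictions on the degree. Let $F$ have degree $d$ away
from $D=\{f=0\}$, with $f$ reduced and $1<d<\infty$. Put $U=\C^n-D$ and
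$U'=F^{-1}(U)$. We give $X$ the complex structure pulled back by $F$. Then
$F^{-1}(D)$ is an analytic hypersurface, so $U'$ is connected and
$\pi_1(U')\to\pi_1(X)$ is onto, with kernel normally generated by meridians of
$F^{-1}(D)$. Likewise $\pi_1(U)$ is normally generated by meridians of $D$. The
group $H_1(U,\Z)$ is free abelian on the irreducible components of $D$.

By Bertini's theorem we may write $f=h(g)$, where $h\in\C[t]$ and the general
fibre $\Phi$ of the polynomial $g$ is irreducible
\cite[Cor.~1 to Thm.~37]{schinzel}. The roots $c_1,\dots,c_s$ of $h$ are simple,
and we may take $g=f$ if $D$ is irreducible. The next two statements are of a known
kind; compare \cite[Lemma~1.5]{nori}, \cite{LT} and \cite{CE}. We include their
short proofs.

\begin{lem}\label{exact}
The sequence $\pi_1(\Phi)\to\pi_1(U)\to\pi_1(\C-\{c_1,\dots,c_s\})\to1$ is exact.
\end{lem}

\begin{proof}
After deleting finitely many further values $b$, the map $g$ is a fibre bundle with
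fibre $\Phi$. So the image $N$ of $\pi_1(\Phi)$ in $\pi_1(U)$ is normal. The group
$\pi_1(U)/N$ is obtained from the fundamental group of the smaller base by killing
the elements $\gamma_b^{m}$, where $\gamma_b$ is a loop about $b$ and $m$ runs over
the multiplicities of the factors of $g-b$. These multiplicities have greatest
common divisor $1$, since otherwise $g-b$ is a proper power and $\Phi$ is
reducible. Hence exactly the $\gamma_b$ are killed.
\end{proof}

\begin{prop}\label{free}
If $D$ is non-bifurcated, then $\pi_1(U)$ is free on meridians
$\mu_1,\dots,\mu_s$, one for each irreducible component of $D$.
\end{prop}

\begin{proof}
The map $g$ is a trivial fibration over a small disk $\Delta_i$ about $c_i$. Thus
$g^{-1}(c_i)$ is a connected manifold, and so is irreducible. Its meridian
generates the central factor $\Z$ of
$\pi_1(g^{-1}(\Delta_i-c_i))=\Z\times\pi_1(\Phi)$. The centralizer of $N$ is
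therefore a normal subgroup containing a meridian of each component, so $N$ is
central. By Lemma \ref{exact} the quotient $\pi_1(U)/N$ is free on $s$ meridians,
and hence $\pi_1(U)$ is the product of $N$ with this free group. Since
$H_1(U,\Z)=\Z^s$, we get $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reducible}]
Suppose $1<d<\infty$. By Proposition \ref{free}, $\pi_1(U')$ is free of rank
$d(s-1)+1$. Let $k_i$ be the number of sheets fixed by $\mu_i$. Every meridian of
$F^{-1}(D)$ is a conjugate of some $\mu_i$, and the conjugates of $\mu_i$ lying in
$\pi_1(U')$ form at most $k_i$ conjugacy classes of that group. Hence
\[
\dim H_1(X,\Q)\ \ge\ d(s-1)+1-\sum k_i\ =\ \sum(d-k_i)-(d-1).
\]
The $\mu_i$ generate a transitive group, so each of the $d$ sheets is moved by one
of them. Thus $\sum(d-k_i)\ge d$, and $H_1(X,\Q)\neq0$.
\end{proof}

The obstruction in degree three comes from the Alexander module of $D$. We compare
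its $3$-adic structure with the monodromy theorem, which says that the local
monodromy of a polynomial acts on the homology of a nearby fibre with roots of
unity as eigenvalues \cite[Exp.~I]{SGA7}.

\begin{prop}\label{cubic}
Let $D$ be irreducible, and let $\pi_1(U)\to\Sym_3$ send meridians to
transpositions. Let $K=\F_3^3/\F_3(1,1,1)$ be the resulting local system on $U$.
Then $H^i(U,K)\ne0$ for some $i\le2$.
\end{prop}

\begin{proof}
Suppose these groups vanish. Since $H_1(U,\Z)=\Z$, a module over
$\Lambda=\Z[t,t^{-1}]$ defines a local system on $U$, on which meridians act by
$t$. Put $N_j^+=\F_3[t]/(t-1)^j$ and $N_j^-=\F_3[t]/(t+1)^j$. The sum of the
coordinates maps $K$ onto $\F_3$, and the kernel is the sign representation
$N_1^-$. Tensoring with $N_j^+$ gives
\[
0\to N_j^-\to K\otimes N_j^+\to N_j^+\to0 .
\]
The middle term is an iterated extension of copies of $K$. Therefore
$H^{i+1}(U,N_j^-)\cong H^i(U,N_j^+)$ for $i=0,1$, and so
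\begin{equation}\label{dims}
\dim H^1(U,N_1^-)=\dim H^2(U,N_1^-)=\dim H^1(U,N_2^-)=1 .
\end{equation}

Let $\widetilde U$ be the infinite cyclic cover of $U$, and let
$M=H_1(\widetilde U,\Z)$. Let $R=\Z_3[[t+1]]$ be the completion of $\Lambda$ at
$(3,t+1)$, where $\Z_3$ denotes the $3$-adic integers. As $U$ has the homotopy type
of a finite complex, $C_*(\widetilde U)\otimes_\Lambda R$ is homotopy equivalent to
a minimal complex of free $R$-modules. Its ranks are the numbers
$\dim H^i(U,N_1^-)$. In degrees $2,1,0$ it therefore reads
\[
R\stackrel{\delta}{\longrightarrow}R\longrightarrow0 .
\]
Hence $M\otimes_\Lambda R\cong R/(\delta)$, and $H^1(U,N_2^-)$ is the kernel of
$\delta$ on $N_2^-$. By (\ref{dims}), the reduction of $\delta$ modulo $3$ has a
simple zero at $t=-1$. Weierstrass preparation now gives
$M\otimes_\Lambda R\cong\Z_3$, with $t$ acting as a number $u\equiv-1\pmod 3$.

By Lemma \ref{exact}, $M$ is a quotient of $H_1(\Phi,\Z)$, and $t$ is induced by
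the monodromy of $f$ about $0$. So $u$ is a root of unity. The only roots of unity
in $\Z_3$ are $\pm1$, whence $u=-1$.

On the other hand, the last map in the exact sequence
\[
M\stackrel{t-1}{\longrightarrow}M\to H_1(U,\Z)\to H_0(\widetilde U,\Z)
\]
is an isomorphism, so $M=(t-1)M$. By Nakayama's lemma, $M$ is annihilated by some
$Q\in\Lambda$ with $Q(1)=1$. Then $Q(-1)$ is odd, which contradicts $Q(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
Let $\sigma\in\Sym_d$ be the monodromy of a meridian. Its conjugates generate a
transitive group, so $\sigma\ne1$. Since $H_1(U',\Q)\neq0$, we have $X\ne U'$, and
so $\sigma$ has a fixed point. This proves (a).

Extend $U'\to U$ to a finite morphism $\pi:V\to\C^n$ with $V$ normal. As $D$ is
smooth, $\pi$ is locally of the form $(z_1^e,z_2,\dots,z_n)$. Thus $V$ is smooth
and $\pi^{-1}(D)\to D$ is a finite covering. By Riemann's extension theorem the
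inclusion of $U'$ extends to a local biholomorphism $X\to V$. This is injective,
because it is injective on a dense open set and $X$ is Hausdorff.

We will use the following observation. Suppose a component $D'$ of $\pi^{-1}(D)$ is
unramified and maps isomorphically to $D$. The residue map
$H^i(U)\to H^{i-1}(D)$ is bijective for $i\ge1$, and it factors as
\begin{equation}\label{residue}
H^i(U)\stackrel{F^*}{\longrightarrow}H^i(U')
\stackrel{\rm res}{\longrightarrow}H^{i-1}(D')\cong H^{i-1}(D).
\end{equation}
So $F^*$ is injective in all degrees, for any constant coefficients.

(b) If $d=3$, then $\sigma$ is a transposition. The unramified part of
$\pi^{-1}(D)$ is a component $D'$ as above, and $U'\subset X\subset U'\cup D'$. Take
coefficients in $\F_3$. The kernel of res in (\ref{residue}) is the image of
$H^i(U'\cup D')\to H^i(U')$. This restriction factors through $H^i(X)$, which is
zero for $i=1,2$. Hence $F^*$ is bijective for $i\le2$ and injective for $i=3$.
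Since $H^i(U')=H^i(U,\F_3^3)$, this says that $H^i(U,K)=0$ for $i\le2$, contrary to
Proposition \ref{cubic}.

(c) As $X$ is affine, $V-X$ has pure codimension one, so it is a union of
components of $\pi^{-1}(D)$ (compare \cite{J3}). Thus $D'=F^{-1}(D)$ is a covering
of $D$, of some degree $k$ with $1\le k\le d-2$. From
$1=\chi(X)=d(1-\chi(D))+k\chi(D)$ we get
\begin{equation}\label{euler}
(d-k)\,\chi(D)=d-1 .
\end{equation}
If $d=4$ this forces $k=1$, so $H^2(U,\F_2)\to H^2(U',\F_2)$ is injective.

Identify the four sheets with $\PP^1(\F_3)$, so that $\pi_1(U')$ is the stabilizer
of the line spanned by $e_1$ under $\rho:\pi_1(U)\to\Sym_4=PGL_2(\F_3)$. The
central extension $GL_2(\F_3)\to PGL_2(\F_3)$ is split over the stabilizer of this
line by the matrices fixing $e_1$. The obstruction in $H^2(U,\F_2)$ to lifting
$\rho$ therefore vanishes on $U'$, and hence vanishes. Let
$\tilde\rho:\pi_1(U)\to GL_2(\F_3)$ be a lift.

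The group $\pi_1(U')$ acts on $e_1$ through a character $\epsilon$. Multiplying
$\tilde\rho$ by the character of order two of $\pi_1(U)$ if necessary, we may
assume that $\epsilon$ kills the meridians of the connected hypersurface $D'$. Then
$\epsilon$ factors through $H_1(X,\Z)=0$, so $-1$ is not in the image of
$\tilde\rho$. But every transitive subgroup of $\Sym_4$ contains an involution
without fixed points. A lift $A$ of it satisfies $A^2=\pm1$ and has no eigenvector
over $\F_3$, so $A^2=-1$. This is a contradiction.
\end{proof}

\begin{rmks}\label{further}
Let $F:\C^n\to\C^n$ be an \'etale polynomial map.

(a) Suppose $d=3$ and $D$ is irreducible, possibly singular. Then $\sigma$ is again
a transposition, so $F$ is injective on $F^{-1}(D)$. Excision identifies
$H^i(U,K)$ with $H^{i+1}(F(\C^n),\F_3)$. By Proposition \ref{cubic}, $F$ must omit
a set of codimension two.

(b) Suppose $n=3$, $d>1$, and $D$ is smooth and connected. Let $Z$ be a component
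of $V-\C^3$. Since $V$ is an affine threefold, $H^4(V,\Z)=0$, and the Gysin
sequence gives $H^2(Z,\Z)=0$. Now $\chi(Z)=1-b_1(Z)$ is a positive multiple of
$\chi(D)$, which is positive by (\ref{euler}). It follows that $D\cong Z$ is
acyclic. As $D$ is covered by polynomial curves \cite{J2}, the theorem of Fujita,
Miyanishi and Sugie \cite{miyanishi} gives $D\cong\C^2$. By Theorem
\ref{reducible}, $f$ is not a coordinate. So for $n=3$ the Nollet--Xavier
conjecture would follow from the Abhyankar--Sathaye conjecture for planes
in $\C^3$.
\end{rmks}

\section{A Stability Argument}\label{stability}

Here we construct the models of Theorem \ref{model}. Fix $m>d\ge3$. Let $B$ be the
open subset of the Hilbert scheme of $d$ points in $\C^m$ consisting of the
subschemes $Z$ whose support has at least $d-1$ points. Let $S\subset B$ be the
locus of non-reduced subschemes, and put
\[
E=\{(Z,z): Z\in B,\ z \mbox{ is a reduced point of } Z\}.
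\]
Let $G:E\to B$ be the projection and let $S'=G^{-1}(S)$.

Write $C_k$ for the space of ordered $k$-tuples of distinct points in $\C^m$. It is
$(2m-2)$-connected. A double point is a point together with a tangent direction, so
\begin{equation}\label{strata}
\begin{array}{ll}
B-S=C_d/\Sym_d, & S=\PP^{m-1}\times (C_{d-1}/\Sym_{d-2}),\\[2pt]
E-S'=C_d/\Sym_{d-1},\qquad & S'=\PP^{m-1}\times (C_{d-1}/\Sym_{d-3}).
\end{array}
\end{equation}

\begin{prop}\label{ismodel}
These data form a model of degree $d$.
\end{prop}

\begin{proof}
Each $Z\in B$ is embedded in $\C$ by a general linear form, which we take as the
coordinate $z_1$. The subschemes embedded by $z_1$ form an open set isomorphic to
$\C^{dm}$ in the Hilbert scheme. Their ideals are
\[
\bigl(P(z_1),\ z_2-Q_2(z_1),\ \dots,\ z_m-Q_m(z_1)\bigr),
\]
with $P$ monic of degree $d$ and $\deg Q_i<d$. Such a subscheme lies in $B$ when
$P$ has at least $d-1$ distinct roots, a condition which fails in codimension two.
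This gives the charts. Any two of them share a reduced subscheme, so $B$ is
connected.

In a chart, $S$ is the smooth locus where $P$ has one double root, and $E$ is given
by $P(z_1)=0$, $P'(z_1)\ne0$. Hence $G$ is affine and \'etale. Conditions 2 and 3
now follow from (\ref{strata}). Finally $\pi_1(E-S')=\Sym_{d-1}$, and a meridian of
$S'$ is a transposition, so $E$ is simply connected.
\end{proof}

We need the homology of the symmetric groups, which is due to Nakaoka
\cite{nakaoka}; see also \cite[I, Thm.~4.1]{CLM}. Fix a prime $p$. The inclusions
$\Sym_a\times\Sym_b\subset\Sym_{a+b}$ make $\bigoplus_k H_*(\Sym_k,\F_p)$ a free
graded-commutative algebra. We say that $H_j(\Sym_k,\F_p)$ has {\it weight} $k$ and
degree $j$. One generator is the class $x\in H_0(\Sym_1)$, and multiplication by
$x$ is the map induced by $\Sym_{k-1}\subset\Sym_k$. The other generators have
weights $p^l$ with $l\ge1$. Their degrees are at least $p^l$ if $p$ is odd, and at
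least $2^l-1$ if $p=2$. For $p=2$ let $\xi$ be the generator of $H_1(\Sym_2)$.
Then {\it every generator other than $x$ and $\xi$ has degree at least $3/4$ of its
weight}.

\begin{proof}[Proof of Theorem \ref{model}]
Let $2j\le d+1$. Since the homology groups are finitely generated, it suffices to
show that $H_j(B,E)=0$ with coefficients in each $\F_p$. In the degrees that occur
below, the quotients of $C_k$ in (\ref{strata}) have the homology of the
corresponding symmetric groups. In particular $H_i(S')\to H_i(S)$ and
$H_i(E-S')\to H_i(B-S)$ are injective, being given by multiplication by $x$.

A monomial of weight $d-2$ not divisible by $x$ has degree at least
$(d-2)/2>j-2$. Hence $H_i(S')\to H_i(S)$ is bijective for $i\le j-2$. By the Thom
isomorphism, $H_i(E,E-S')\to H_i(B,B-S)$ is bijective for $i\le j$. It follows that
both maps in
\[
H_j(B-S)\to H_j(B-S,E-S')\to H_j(B,E)
\]
are onto.

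It remains to see that the composite is zero. Since $d\ge3$ we have $j<3d/4$, so
every monomial in $H_j(B-S)=H_j(\Sym_d)$ is divisible by $x$ or by $\xi$. Multiples
of $x$ come from $E$. A multiple of $\xi$ is represented by the product of a cycle
of configurations of $d-2$ distant points with the loop of subschemes
\[
\{z_1^2=\lambda,\ z_2=\dots=z_m=0\},\qquad |\lambda|=1 .
\]
Letting $\lambda$ range over the unit disk shows that this product bounds in $B$.
\end{proof}

\section{Construction of polynomial maps}\label{sprays}

We now prove Theorem \ref{pullback}. Fix a model as in its statement. The key step
is Lemma \ref{averaging}, which shows that each sufficiently long string of sprays
removes one more degree of homology.

\begin{defn}
A {\it cylinder} is a nonempty Zariski open set $O\subset B$ together with an
isomorphism $O\cong\bar O\times\C$, where $\bar O$ is affine. We write $b+t$ for
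the translate of $b\in O$ by $t\in\C$ in the second factor.
\end{defn}

Cylinders are plentiful, as observed by Gromov \cite{gromov} and Winkelmann
\cite{winkelmann}. Let $b$ lie in a chart $\C^N-\Gamma$. A general line through $b$
misses the closure of $\Gamma$ in $\PP^N$. The projection along this line takes
$\Gamma$ to a closed set not containing the image of $b$. Hence $b$ lies in a
cylinder with that direction.

The next lemma is a form of Gromov's localization lemma \cite[3.5.B]{gromov}; see
also \cite{KZ}.

\begin{lem}\label{spray}
For each cylinder $O$ there are a line bundle $p:L\to B$, trivialized over $O$, and
a morphism $a:L\to B$ such that $a(b,t)=b+t$ over $O$ and $a=p$ over $B-O$.
Moreover, an involution of $L$ exchanges $p$ and $a$.
\end{lem}

\begin{proof}
Since $O$ is affine, $H=B-O$ is a divisor. Embed $B$ in a projective space with
coordinates $y_i$. Near a point of $H$, choose an affine open set $\Omega$ on which
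$H$ has an equation $\eta$ and some coordinate, say $y_0$, has no zero.

Consider the map $(b,t)\mapsto b+t$ on $(\Omega-H)\times\C$. The pullback of
$\cO(1)$ is trivial along $t=0$, hence trivial. So the map is given by polynomials
$P_i\in\cO(\Omega)[1/\eta][t]$ with constant terms $y_i/y_0$. Substitute
$t=\eta^\nu\tau$. For large $\nu$ the $P_i$ become regular and congruent to
$y_i/y_0$ modulo $\eta^2$. Finitely many sets $\Omega$ suffice. Thus for large
$\nu$ the map extends to a morphism $a$ on the total space $L$ of $\cO(-\nu H)$,
and $a$ agrees with $p$ modulo $\eta^2$.

In particular $(\eta\circ p)/(\eta\circ a)$ is a unit near $\eta=0$. In the
coordinate $\tau$, the involution $(b,t)\mapsto(b+t,-t)$ multiplies $\tau$ by minus
the $\nu$th power of this unit, so it extends to $L$.
\end{proof}

A {\it word} is a finite sequence $w=(O_1,\dots,O_l)$ of cylinders, each with a
fixed choice of $L_i$ as above. Its space of {\it chains} is
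\[
P_w=\{(e_1,\dots,e_l)\in L_1\times\dots\times L_l:\ a(e_i)=p(e_{i+1})\},
\]
with endpoint maps $p_w=p(e_1)$ and $a_w=a(e_l)$. Both maps $P_w\to B$ are towers
of line bundles, and reversing the word exchanges them. Line bundles on affine
space are trivial, so $Y_{w,b}=p_w^{-1}(b)$ is isomorphic to $\C^l$. Let
\[
\phi_{w,b}:Y_{w,b}\to B
\]
be the restriction of $a_w$. The zero sections give a constant chain in $Y_{w,b}$,
which is mapped to $b$.

Call a morphism $\psi:Y\to B$ from a smooth connected variety {\it fibred} if it is
dominant with irreducible general fibre. Such a map is a fibre bundle with
connected fibre over a dense Zariski open set $B_0$. If $W\subset B$ is nonempty,
connected and open in the classical topology, then $\psi^{-1}(W\cap B_0)$ is
connected and dense in $\psi^{-1}(W)$. Hence
\begin{equation}\label{fibred}
\psi^{-1}(W)\mbox{ is nonempty and connected, and }
\pi_1(\psi^{-1}(W))\to\pi_1(W)\mbox{ is onto.}
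\end{equation}
Chains of rational curves are used in a similar way by Koll\'ar \cite{kollar} to
control fundamental groups.

\begin{lem}\label{full}
There is a word $v$ such that, for every word $w$ containing $v$ as a consecutive
subword and every $b\in B$, both maps
\[
a_w:p_w^{-1}(b)\to B\qquad\mbox{and}\qquad p_w:a_w^{-1}(b)\to B
\]
are fibred.
\end{lem}

\begin{proof}
Around a given point choose $N$ cylinders in one chart, with linearly independent
directions $u_1,\dots,u_N$. Let $u$ be the word they form and $\Omega$ their
intersection, and let $b\in\Omega$. The chains in $Y_{u,b}$ whose $i$th step starts
in the $i$th cylinder, for every $i$, form a nonempty open set. On this set
$\phi_{u,b}$ is $(t_1,\dots,t_N)\mapsto b+\sum t_iu_i$. So $\phi_{u,b}$ is
birational.

Now let $w=w'uw''$ and $b\in\Omega$. The open set $\phi_{w',b}^{-1}(\Omega)$
contains the constant chain, so $Y_{w'u,b}$ is birational over $B$ to
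$Y_{w',b}\times B$. Hence $Y_{w,b}$ is birational to $Y_{w',b}\times P_{w''}$, with
$\phi_{w,b}$ corresponding to $a_{w''}$. This shows that $\phi_{w,b}$ is fibred.

Finitely many sets $\Omega$ cover $B$. Let $v$ be the concatenation of the
corresponding words $u$ and of their reversals.
\end{proof}

We call a word {\it full} if it contains $v$. By (\ref{fibred}), for a full word
$w$ and a nonempty connected open set $W\subset B$,
\begin{equation}\label{mixing}
a_w:p_w^{-1}(W)\to B\mbox{ is open and surjective, with connected fibres.}
\end{equation}

\begin{lem}\label{transverse}
Let $w$ be full, and let $Z\subset B$ be a smooth connected locally closed
subvariety. For general $b$, the map $\phi_{w,b}$ is transverse to $Z$, and
$\phi_{w,b}^{-1}(Z)$ is nonempty and connected.
\end{lem}

\begin{proof}
The variety $a_w^{-1}(Z)$ is smooth, and transversality holds whenever $b$ is a
regular value of $p_w:a_w^{-1}(Z)\to B$. This map is a trivial fibration over a
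small ball $W$ about a general point. The preimage of $W$ is nonempty and
connected by (\ref{mixing}), and hence so is the fibre.
\end{proof}

\begin{lem}\label{averaging}
Suppose that $w$ contains $r+1$ disjoint copies of $v$. For general $b$, the
variety $X=Y_{w,b}\times_BE$ has $\widetilde H_j(X,\Z)=0$ for $j\le r$.
\end{lem}

\begin{proof}
We use bounded below complexes of sheaves on $B$ in the classical topology. For any
word $u$, put
\[
T_u\cK=Rp_{u*}\,a_u^*\cK .
\]
Since $a_u$ is a tower of line bundles, derived direct images commute with base
change along $a_u$, and pullback along $a_u$ preserves hypercohomology. Therefore
\[
T_{uu'}=T_uT_{u'}\qquad\mbox{and}\qquad H^*(B,T_u\cK)=H^*(B,\cK).
\]
Write $\cK\ge j$ if the cohomology sheaves $\mathcal H^i(\cK)$ vanish for $i<j$.
Every $T_u$ preserves this condition. We claim that
\begin{equation}\label{gain}
\cK\ge j\ \mbox{ and }\ H^j(B,\cK)=0\quad\Longrightarrow\quad T_v\cK\ge j+1 .
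\end{equation}
To see this, put $\mathcal F=\mathcal H^j(\cK)$. Then $H^0(B,\mathcal F)=0$ and
$\mathcal H^j(T_v\cK)=p_{v*}a_v^*\mathcal F$. Let $W\subset B$ be a ball. A section
of $a_v^*\mathcal F$ over $p_v^{-1}(W)$ is a continuous lift of $a_v$ to the
\'etal\'e space of $\mathcal F$. By (\ref{mixing}) it is constant on the fibres of
$a_v$, and it descends to a continuous section of $\mathcal F$ over all of $B$. It
is therefore zero, which proves (\ref{gain}).

Now fix a prime $\ell$, and let $\cK$ be the cone of $\F_\ell\to RG_*\F_\ell$. We
have $\cK\ge0$ because $G$ is onto, and
\[
H^j(B,\cK)=H^{j+1}(B,E;\F_\ell)=0\qquad\mbox{for } j\le r.
\]
Applying (\ref{gain}) once for each copy of $v$ gives $T_w\cK\ge r+1$.

Let $E_w$ be the pullback of $E$ along $a_w$, and let $q:E_w\to B$ be induced by
$p_w$. By base change, $T_w\cK$ is the cone of $\F_\ell\to Rq_*\F_\ell$. The map
$q$ is a fibre bundle over a dense Zariski open set, which does not depend on
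$\ell$. For $b$ in this set, the stalk of $T_w\cK$ at $b$ computes the reduced
cohomology of $q^{-1}(b)=X$. So $\widetilde H^j(X,\F_\ell)=0$ for all $j\le r$ and
all $\ell$. The lemma follows, since the homology of $X$ is finitely generated.
\end{proof}

To control the fundamental group we choose the last cylinder with care. Take a
cylinder through a point of $S$ whose direction is not tangent to $S$ there. After
shrinking its base, we obtain a cylinder $O$ for which $S\cap O\to\bar O$ is
finite, \'etale and surjective.

\begin{lem}\label{abelian}
Suppose that $w=w'O$ is full. For general $b$, the variety $X=Y_{w,b}\times_BE$ has
abelian fundamental group.
\end{lem}

\begin{proof}
Write $Y=Y_{w,b}$, $\phi=\phi_{w,b}$, $Y'=Y_{w',b}$ and $\phi'=\phi_{w',b}$, so
that $Y$ is a line bundle over $Y'$. Put $H=B-O$ and $U=\phi^{-1}(B-S)$. Note that
$S\not\subset H$. Apply Lemma \ref{transverse} to $S$ and to the strata of a
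stratification of $H$ compatible with $H\cap S$. We find that $\phi^{-1}(H\cap S)$
has codimension at least two, and that $\phi$ meets each component of $H$
transversely at a smooth point of $H$ outside $S$. We first show that the
surjection $\phi_*:\pi_1(U)\to\pi_1(B-S)$ has central kernel.

The projection $O-S\to\bar O$ is a fibre bundle whose fibre $\Phi$ is a punctured
line. It has a continuous section, obtained by taking the second coordinate large,
so $\pi_1(\Phi)$ injects into $\pi_1(O-S)$. The open set
$U_0=\phi^{-1}(O-S)$ is the pullback of this bundle to $Y'_0=\phi'^{-1}(O)$. Thus
$\pi_1(\Phi)$ is a normal subgroup of $\pi_1(U_0)$, with quotient $\pi_1(Y'_0)$.

The components of $\phi^{-1}(H)$ are the preimages of the components of the divisor
$Y'-Y'_0$, and each of them meets $U$. Their meridians die in $\pi_1(U)$. Hence the
quotient of $\pi_1(U)$ by the image of $\pi_1(\Phi)$ is $\pi_1(Y')=1$. In other
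words, $\pi_1(\Phi)$ maps onto $\pi_1(U)$.

The map $\pi_1(U_0)\to\pi_1(O-S)$ is onto by (\ref{fibred}). Its kernel is a normal
subgroup meeting the normal subgroup $\pi_1(\Phi)$ trivially, so the two commute.
The image $C$ of this kernel in $\pi_1(U)$ is therefore central. Next, the kernel
of $\pi_1(O-S)\to\pi_1(B-S)$ is normally generated by meridians of $H$. By
transversality these lift to meridians of $\phi^{-1}(H)$, which die in $\pi_1(U)$.
It follows that $\ker\phi_*=C$, as desired.

Now let $U'\subset X$ be the preimage of $U$, and let $S'=G^{-1}(S)$. The covering
$U'\to U$ is the pullback of $E-S'\to B-S$. So $U'$ is connected, and
$\pi_1(U')\to\pi_1(E-S')$ is onto with kernel $C$. As $E$ is simply connected,
$\pi_1(E-S')$ is normally generated by meridians of $S'$. Each component of $S'$
maps onto $S$, and is therefore met, transversely, by the map $X\to E$. So these
meridians lift to elements of $\pi_1(U')$ that die in $\pi_1(X)$. Hence $\pi_1(X)$
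is a quotient of the abelian group $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pullback}]
Take $w=v\cdots vO$, with at least $r+1$ copies of $v$ and of length $l\ge n$. Let
$b$ be general. By Lemma \ref{transverse}, $\phi_{w,b}:\C^l\to B$ is transverse to
$S$, and the preimage of $S$ is nonempty and connected. The variety
$X=\C^l\times_BE$ is simply connected by Lemmas \ref{averaging} and \ref{abelian}.
It is then $r$-connected by Lemma \ref{averaging} and the Hurewicz theorem.

We cut down to dimension $n$ with the Lefschetz theorem of Goresky and MacPherson
\cite[Part II, 1.1--1.2]{GM}. It says that if $\psi:Z\to\C^l$ is a morphism with
finite fibres from a smooth connected variety, and $A$ is a general affine subspace
of codimension $c$, then $\pi_i(\psi^{-1}(A))\to\pi_i(Z)$ is bijective for
$i<\dim Z-c$.

Let $A\cong\C^n$ be general, and let $\phi$ be the restriction of $\phi_{w,b}$ to
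$A$. It is transverse to $S$ by Bertini's theorem. Taking
$Z=\phi_{w,b}^{-1}(S)$ shows that $\phi^{-1}(S)$ is nonempty and connected, since
$n\ge2$. Taking $Z=X$ shows that $A\times_BE$ is $r$-connected, since $r<n$.
\end{proof}

\end{document}
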